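# The least number of conjugacy classes of a group of given order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the least number of conjugacy classes of a group of order $n$. Bertram found lower bounds for $f(n)$ that hold for almost all $n$. We determine its true size: $f(n)\sim n/\gcd(n,\varphi(n))^2$ on a set of density one. We also show that the number of $n\le x$ with $f(n)\le k$ is $\min\{k^2,\sqrt{kx}\}\,x^{o(1)}$, and that the solvable groups with at most $k$ classes have only $k^{2+o(1)}$ different orders.

## 1 Introduction

For a finite group $G$ with $k(G)$ conjugacy classes, how small can $k(G)$ be once $|G|$ is prescribed? Put
$$f(n)=\min\{k(G): |G|=n\}.$$
The problem of estimating $f(n)$ goes back to Landau and Brauer. After work of Pyber [16] and Keller [8], Baumeister, Maróti and Tong-Viet [1] proved $f(n)\gg_\epsilon\log n/(\log\log n)^{3+\epsilon}$. In the other direction, $f(n)\ll(\log n)^3$ for infinitely many $n$ [10].

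Bertram took up the density form of the problem: how large is $f(n)$ for a typical $n$, and how many $n$ are exceptional? He first showed that $f(n)>(\log n)^c$ for almost all $n$ if $c<\log 2$ [2]. His later theorem on cyclic subgroups [3] gives
$$f(n)\ge n\exp\bigl(-2(\log n)^\delta\bigr)$$
for each $\delta>0$ and almost all $n$, with an upper bound for the number of exceptions. See also [14] for square-free orders. We answer the first question with an asymptotic formula, and the second with the exact exponent.

**Theorem A.** *For all but $o(x)$ of the integers $n\le x$,*
$$\frac{n}{\gcd(n,\varphi(n))^2}\ \le\ f(n)\ \le\ \Bigl(1+\frac1{\sqrt{\log x}}\Bigr)\frac{n}{\gcd(n,\varphi(n))^2}.$$

The proof is given in 2.4. Erdős, Luca and Pomerance [4] found the distribution of $\gcd(n,\varphi(n))$. Combined with their result, Theorem A shows that $f(n)>n/(\log\log n)^{\psi(n)}$ for almost all $n$ whenever $\psi(n)\to\infty$, and that no constant $\psi$ will do.

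**Theorem B.** *As $x\to\infty$, uniformly for $1\le k\le x$,*
$$\#\{n\le x: f(n)\le k\}=\min\{k^2,\sqrt{kx}\}\;x^{o(1)}.$$

This appears as 2.11. For example, if $1/3<\theta\le1$, then the number of $n\le x$ with $f(n)\le n^\theta$ is $x^{(1+\theta)/2+o(1)}$. For solvable groups we can drop the restriction on the order.

**Theorem C.** *The solvable groups with at most $k$ conjugacy classes have $k^{2+o(1)}$ different orders.*

This appears as 2.12. The count is polynomial although, by [10], the orders themselves can exceed $\exp(k^{1/3})$.

For the upper bounds we balance the number of orbits on a module against the class number of the acting group. This device is used for a single prime in the proofs of $k(G)\ge2\sqrt{p-1}$, for $p$ dividing $|G|$, by Héthelyi and Külshammer [6], Keller [7] and Maróti [13]. We apply it to many primes at once, and show that these primes nearly determine $|G|$.

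Our proofs use the classification of finite simple groups. They do not improve the lower bound for $f(n)$ that is valid for every $n$, and we have not been able to remove solvability from Theorem C.

*Notation.* Groups are finite and logarithms are natural. We write $\Phi(G)$, $F(G)$ and $F^*(G)$ for the Frattini, Fitting and generalized Fitting subgroups, and $n(G,\Omega)$ for the number of orbits of $G$ on $\Omega$. The functions $\omega$ and $\tau$ count prime divisors and divisors. For a prime $p$ and $e\mid p-1$, let $F_{p,e}$ be the subgroup of order $pe$ in $\mathrm{AGL}(1,p)$. It has $e+(p-1)/e$ classes.

## 2 Results and proofs

We use without comment the inequalities $k(G)\ge k(H)/|G:H|$ for $H\le G$ and $k(G)\ge k(G/N)$ for $N\trianglelefteq G$. Recall that $|G|$ and $|G:\Phi(G)|$ have the same prime divisors, that $F(G)$ centralizes every chief factor, and that $F^*(G)$ contains its centralizer. For fixed $C$ and $n\le x^C$, both $\tau(n)$ and $C^{\omega(n)}$ are $x^{o(1)}$.

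The following facts come from the classification and the tables in [9, Chapter 5], except for the bound on $k(S)$, for which see [5].

**2.1 Theorem.** *There is a constant $c\ge3$ such that the following hold for nonabelian simple groups $S$.*

*(a) The primes dividing $|\mathrm{Out}(S)|$ are at most $c\log|S|$. If $S$ is not of Lie type, so are the primes dividing $|S|$.*

*(b) For each prime power $p^a$, at most $ca$ groups $S$ of Lie type in characteristic $p$ have $|S|_p=p^a$. They satisfy $|S|\ge p^2$ and $k(S)\ge p/c$, and $|\mathrm{Out}(S)|$ is bounded in terms of $a$. If $p>7$, they are of Lie type in no other characteristic.*

*(c) The sum of $1/|S|$ over all isomorphism types converges.*

**2.2 Theorem** (Larsen and Pink [12, Theorem 0.2]). *A finite subgroup $H$ of $\mathrm{GL}(d,p)$ has normal subgroups $H_3\le H_2\le H_1$ with the following properties. The index $|H:H_1|$ is bounded in terms of $d$, the group $H_1/H_2$ is a possibly empty direct product of simple groups of Lie type in characteristic $p$, the group $H_2/H_3$ is abelian, and $H_3$ is a $p$-group.*

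We treat typical orders first. Apart from (i), the next lemma is of the kind proved in [4].

**2.3 Lemma.** *Put $\lambda=\log\log x$ and $w=\log\lambda$. Write $n=ab$, where the primes dividing $a$ are at most $\lambda$ and those dividing $b$ exceed $\lambda$. All but $o(x)$ of the $n\le x$ have the following properties.*

*(i) No nonabelian simple group of order greater than $\lambda$ has order dividing $n$.*

*(ii) $\gcd(b,\varphi(n))=1$.*

*(iii) Every prime power dividing $a$ is at most $\lambda/w$, and $\omega(a)\le w/4$.*

*(iv) For each prime power $e\le\lambda/w$ dividing $n$, at least $w/4$ primes $p\mid n$ satisfy $p>\log x$ and $p\equiv1\pmod e$.*

*Proof.* We need the estimate of Norton and Pomerance (see [15]), valid uniformly for $z\ge e\ge2$:
$$\sum_{p\le z,\ p\equiv1\ (e)}\frac1p=\frac{\log\log z+O(\log 2e)}{\varphi(e)}.\tag{1}$$

Property (i) fails for at most $x\sum_{|S|>\lambda}1/|S|$ integers, which is $o(x)$ by 2.1(c).

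If (ii) fails, there is a prime $q>\lambda$ such that $q^2\mid n$, or $qp\mid n$ for a prime $p\equiv1\pmod q$. By (1), the number of such $n$ is
$$\ll x\sum_{q>\lambda}\frac{\lambda+\log q}{q^2}\ll\frac xw .$$

The reciprocals of the primes in $(\lambda/w,\lambda]$ have sum $o(1)$, and so do those of the proper prime powers exceeding $\lambda/w$. The mean of $\omega(a)$ over $n\le x$ is at most $\log w+O(1)$. So (iii) fails for $o(x)$ integers.

For (iv), fix $e\le\lambda/w$, and let $\mathcal P$ be the set of primes $p\equiv1\pmod e$ in $(\log x,x^{1/3}]$. For large $x$, (1) gives
$$\mu:=\sum_{p\in\mathcal P}\frac1p\ge\frac{\lambda}{2e}\ge\frac w2 .$$
By the Turán–Kubilius inequality, the number of $m\le x/e$ with fewer than $\mu/2$ prime divisors in $\mathcal P$ is $\ll x/(e\mu)\ll x/\lambda$. Taking $n=em$ and summing over $e$, we get $O(x/w)$ exceptions. ∎

**2.4 Theorem.** *Let $x$ be large, and let $n\le x$ satisfy (i)–(iv) of 2.3. Then $a=\gcd(n,\varphi(n))$ and*
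$$n/a^2\le f(n)\le\bigl(1+(\log x)^{-1/2}\bigr)\,n/a^2 .$$

*Proof.* Write $a=e_1\cdots e_t$, where the $e_i$ are powers of distinct primes. By (iii) and (iv) we can choose distinct primes $p_i\mid b$ with $p_i>\log x$ and $p_i\equiv1\pmod{e_i}$. Hence $a\mid\varphi(n)$, and (ii) gives $a=\gcd(n,\varphi(n))$.

The direct product of the groups $F_{p_i,e_i}$ and a cyclic group of order $b/(p_1\cdots p_t)$ has order $n$. Its class number is
$$n\prod_{i=1}^t\frac{e_i+(p_i-1)/e_i}{p_ie_i}\le\frac n{a^2}\prod_{i=1}^t\Bigl(1+\frac{e_i^2}{p_i}\Bigr)\le\frac n{a^2}\Bigl(1+\frac{\lambda^2}{\log x}\Bigr)^{w}.$$
This proves the upper bound.

Now let $G$ be any group of order $n$, and let $\pi$ be the set of primes dividing $b$. By (i), its nonabelian composition factors are $\pi'$-groups. So $G$ is $\pi$-solvable and has a Hall subgroup $B$ of order $b$. By (ii) we have $\gcd(b,\varphi(b))=1$, so $B$ is cyclic. Therefore $k(G)\ge k(B)/|G:B|=b/a=n/a^2$. ∎

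We turn to the exceptional orders, starting with a counting lemma proved by Rankin's method.

**2.5 Lemma.** *Fix $C$, and let $\rho$ be a set of primes with product at most $x^C$. Suppose that for each $p\in\rho$ and $a\ge1$ we are given at most $Ca$ symbols of weight $p^a$. Then at most $x^{o(1)}$ multisets of symbols have product of weights at most $x$, uniformly in $\rho$. In particular, at most $x^{o(1)}$ integers up to $x$ have all their prime divisors in $\rho$.*

*Proof.* For each $\epsilon>0$ the number of multisets is at most
$$x^\epsilon\prod_{p\in\rho}\prod_{a\ge1}(1-p^{-a\epsilon})^{-Ca}\le x^\epsilon K^{|\rho|},\qquad K=\prod_{a\ge1}(1-2^{-a\epsilon})^{-Ca}<\infty .$$
As $|\rho|=o(\log x)$, this is $x^{\epsilon+o(1)}$. ∎

**2.6 Lemma.** *Let $H\le\mathrm{GL}(d,p)$ be irreducible, and let $r>\max\{d+1,\,c\log|H|\}$ be a prime. Then $O_r(H)$ is abelian, and every $r$-element of $H$ lies in $F^*(H)$.*

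*Proof.* Let $g$ be an $r$-element. Irreducibility gives $O_p(H)=1$. If $r\ne p$, the absolutely irreducible representations of an $r$-group in characteristic $p$ have $r$-power degree. Since $d<r$, the Sylow $r$-subgroups of $H$ are then abelian. In either case $O_r(H)$ is abelian and centralized by $g$.

Let $Q=O_q(H)$ with $q\ne p,r$. By the Fong–Swan theorem, the Brauer character of the solvable group $Q\langle g\rangle$ on the given module lifts to an ordinary character $\chi$ of degree $d$. Since $q\ne p$, this character is faithful on $Q$. Itô's theorem [11, Theorem 14.6] says that a solvable complex linear group of degree less than $r-1$ has a normal Sylow $r$-subgroup. Hence $[Q,g]\le Q\cap\ker\chi=1$. Thus $g$ centralizes $F(H)$.

The group $H$ has fewer than $r$ components, so $g$ normalizes each of them. By 2.1(a) it induces an inner automorphism on each. So $gu^{-1}$ centralizes $F^*(H)$ for some $u$ in the product of the components. It follows that $g\in F^*(H)$. ∎

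From now on $x$ is large, and a prime is called *large* if it exceeds $c\log x$. Let $\sigma(G)$ be the set of large primes that divide $|F(G)|$ or are the characteristic of a composition factor of $G$ of Lie type. This set nearly determines $|G:\Phi(G)|$.

**2.7 Lemma.** *Fix a set $\sigma$ of primes. As $G$ runs through the groups with $|G:\Phi(G)|\le x$ and $\sigma(G)=\sigma$, the index $|G:\Phi(G)|$ takes at most $x^{o(1)}$ values, uniformly in $\sigma$.*

*Proof.* We may assume that such a group exists. Let $\rho$ consist of $\sigma$ and all primes that are not large. The product of the primes in $\rho$ is $x^{O(1)}$.

Put $\bar G=G/\Phi(G)$. By Gaschütz's theorem, $F(\bar G)=F(G)/\Phi(G)$ is a direct product of minimal normal subgroups $V_i$ of $\bar G$. Write $|V_i|=p_i^{d_i}$ and $H_i=\bar G/C_{\bar G}(V_i)$. Then $p_i\in\rho$.

Since $d_i\le\log_2x$, Lemma 2.6 applies to $H_i$ and every large prime. So the product $A_i$ of the groups $O_r(H_i)$, for $r$ large, is abelian. By Clifford's theorem, $V_i$ is a direct sum of irreducible $A_i$-modules of a common order $p_i^{j_i}$. The exponent of $A_i$ therefore divides $p_i^{j_i}-1$. Define
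$$D=\prod_{p\in\rho}p\cdot\prod_i(p_i^{j_i}-1)\cdot\prod_S|S|,$$
where $S$ runs through the composition factors of $\bar G$ of Lie type. Then $D=x^{O(1)}$.

We claim that every prime $r$ dividing $|\bar G|$ divides $D$. By 2.1(a), we may assume that $r$ is large and divides neither $|F(\bar G)|$ nor the order of a nonabelian composition factor. Let $g\in\bar G$ have order $r$. Then $g\notin F^*(\bar G)$.

As in 2.6, the element $g$ normalizes each component of $\bar G$ and induces an inner automorphism on it. By our assumption on $r$, this automorphism is trivial. So $g$ must act nontrivially on some $V_i$. By 2.6, the prime $r$ divides $|F^*(H_i)|$. It then divides $|F(H_i)|$, hence $|A_i|$, and hence $p_i^{j_i}-1$. This proves the claim.

Regard each $p_i^{j_i}$ as a symbol of weight $p_i^{j_i}$, and each $S$ of characteristic $p$ as a symbol of weight $|S|_p$. All these weights are powers of primes in $\rho$, and their product is at most $x$. By 2.1(b) and 2.5 there are at most $x^{o(1)}$ possibilities for $D$. For each of them, the claim and 2.5 leave at most $x^{o(1)}$ possibilities for $|\bar G|$. ∎

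Next we bound the product of the primes in $\sigma(G)$, together with the number of divisors of $|\Phi(G)|$.

**2.8 Lemma.** *Fix an integer $s\ge2$. Let $|G:\Phi(G)|\le x$ and $k(G)\le k\le x$. Then the product of the primes in $\sigma(G)$ can be written as $m_0m$, where $m_0\le x^{4/s}$ and*
$$m\cdot\tau(|\Phi(G)|)\le k^2x^{o(1)}.\tag{2}$$
*If $|G|\le x$, then also*
$$m\le\sqrt{kx}\;x^{o(1)}.\tag{3}$$
*The terms $o(1)$ depend only on $x$ and $s$.*

*Proof.* Put $F=F(G)$ and $\omega=\omega(|G|)$. Then $2^\omega\le x$, and $C^\omega=x^{o(1)}$ for each constant $C$.

For each prime $p$ dividing $|F|$, fix a $G$-chief series of $O_p(G)$. Let $\ell_p$ be its length and $p^{d_p}$ the largest order of a factor. Put $\ell=\prod_p\ell_p$.

There are $\ell$ ways to select one factor $V_p=M_p/N_p$ from each series. For such a selection put $V^\#=\prod_p(V_p\setminus\{1\})$. The set $\prod_p(M_p\setminus N_p)\subseteq F$ is $G$-invariant and maps equivariantly onto $V^\#$. Different selections give disjoint sets. Summing over the selections, we get
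$$\sum n(G,V^\#)\le k.\tag{4}$$

Since $F$ acts trivially on $V^\#$, each orbit has size at most $x$. Selecting factors of largest order, we obtain
$$\prod_pp^{d_p}\le2^\omega kx\le x^3.\tag{5}$$
As $\Phi(G)\le F$, it follows that
$$\tau(|\Phi(G)|)\le\prod_p(1+\ell_pd_p)\le\ell\cdot\tau\Bigl(\prod_pp^{d_p}\Bigr)\le\ell\,x^{o(1)}.\tag{6}$$

We divide $\sigma(G)$ into three parts.

- The set $\sigma_0$ consists of the $p$ such that $p^s$ divides $|G:\Phi(G)|$, or $p$ divides $|F|$ and $d_p\ge s$.
- The set $\sigma_2$ consists of those remaining primes that are characteristics of composition factors of Lie type.
- The set $\sigma_1$ consists of the rest. These primes divide $|F|$.

Let $m_i$ be the product of the primes in $\sigma_i$, and put $m=m_1m_2$. By (5) we have $m_0\le x^{4/s}$.

By (4) there is a selection with $n(G,V^\#)\le k/\ell$, which we now fix. Put $W=\prod_{p\in\sigma_1}V_p$ and $H=G/C_G(W)$. The set $\prod_{p\in\sigma_1}(V_p\setminus\{1\})$ is an equivariant image of $V^\#$. It has at least $m_1/2^\omega$ elements, and its orbits have size at most $|H|$. Hence
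$$\ell\,m_1\le k\,|H|\,x^{o(1)}.\tag{7}$$

It remains to bound $|H|$. For each $p\in\sigma_1\cup\sigma_2$ we define a quotient $Y_p$ of $G$ and a normal subgroup $B_p$ of $Y_p$, whose index is at most a constant $J=J(s)$.

For $p\in\sigma_1$ let $Y_p=G/C_G(V_p)$. This is an irreducible linear group of degree less than $s$. It has no nontrivial normal $p$-subgroup and no composition factor of Lie type in characteristic $p$. By 2.2 it has an abelian normal subgroup $B_p$ of bounded index.

For $p\in\sigma_2$ choose a chief factor $X_p\cong S_p^{\,t}$ with $S_p$ of Lie type in characteristic $p$. Let $Y_p=G/C_G(X_p)$, and let $B_p\cong X_p$ be its minimal normal subgroup. Since $|X_p|$ divides $|G:\Phi(G)|$, we have $|S_p|_p^{\,t}<p^s$. By 2.1(b), the index $|Y_p:B_p|\le|\mathrm{Out}(S_p)|^t\,t!$ is bounded in terms of $s$.

Let $Q$ be the image of $G$ in $\prod Y_p$, and put $Q_0=Q\cap\prod B_p$. Then $|Q:Q_0|\le J^\omega$. The projection of $Q$ to $\prod_{p\in\sigma_1}Y_p$ is $H$. The projection of $Q_0$ is therefore an abelian group $A$ with $|A|\ge|H|/J^\omega$.

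The group $Q/Q_0$ embeds in $\prod Y_p/B_p$, so its order has no prime divisor greater than $J$. Let $p\in\sigma_2$. Then $p$ divides $|Y_p|$, and $p>J$ for large $x$. So the projection of $Q_0$ to $Y_p$ is a nontrivial normal subgroup contained in $B_p$, and it equals $B_p$.

Thus $Q_0$ is a subdirect product of $A$ and the groups $B_p$ with $p\in\sigma_2$. No two of these groups have a composition factor in common, so
$$Q_0\cong A\times\prod_{p\in\sigma_2}X_p .$$
Now 2.1(b) yields
$$k\ge\frac{k(Q_0)}{J^\omega}\ge|H|\,m_2\,x^{-o(1)},\qquad |Q|\ge|H|\,m_2^2\,x^{-o(1)}.\tag{8}$$
By (7) and (8) we have $\ell m_1m_2\le k^2x^{o(1)}$, and (6) gives (2).

Finally, suppose that $|G|\le x$. Since $Q$ is a quotient of $G/F$, we have $m_1|Q|\le x$. By (8), this gives $m_1|H|m_2^2\le x^{1+o(1)}$. Multiplying by (7) and cancelling $|H|$, we find $m^2\le kx^{1+o(1)}$, which is (3). ∎

Both upper bounds follow from the last two lemmas.

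**2.9 Theorem.** *Let $1\le k\le x$. The groups $G$ with $|G:\Phi(G)|\le x$ and $k(G)\le k$ have at most $k^2x^{o(1)}$ different orders. At most $\sqrt{kx}\,x^{o(1)}$ of these orders are less than or equal to $x$. Both bounds are uniform in $k$.*

*Proof.* Fix $s$ and apply 2.8. There are at most $x^{4/s}$ choices for $m_0$. The pair $(m_0,m)$ determines $\sigma(G)$, so by 2.7 it leaves at most $x^{o(1)}$ choices for $|G:\Phi(G)|$. Fix such a choice, and let $\omega$ be its number of prime divisors.

The integer $|\Phi(G)|$ is composed of these $\omega$ primes. By (2), its exponents $b_1,\dots,b_\omega\ge0$ satisfy
$$\prod_i(1+b_i)\le T,\qquad T=\frac{k^2x^{o(1)}}{m}\le x^3 .$$
For each $\epsilon>0$ there are at most $T^{1+\epsilon}\zeta(1+\epsilon)^\omega$ such vectors. So their number is at most $Tx^{o(1)}$, and the number of orders is at most
$$x^{4/s+o(1)}\sum_{m\le x}\frac{k^2}{m}=k^2x^{4/s+o(1)}.$$

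If $|G|\le x$, then (3) leaves at most $\sqrt{kx}\,x^{o(1)}$ choices for $m$. Once $|G:\Phi(G)|$ is chosen, the prime divisors of $|G|$ are known, and 2.5 leaves at most $x^{o(1)}$ choices for $|G|$. This gives at most $\sqrt{kx}\,x^{4/s+o(1)}$ orders.

Since $s$ was arbitrary, the theorem follows. ∎

The matching lower bounds come from the groups $F_{p,e}$, which also provide the extremal examples in [6].

**2.10 Lemma.** *Let $0<\eta<1$. For $h\ge1$, the solvable groups of order at most $h^3$ with at most $h$ classes have $\gg_\eta h^{2-2\eta}$ different orders.*

*Proof.* The trivial group takes care of bounded $h$, so let $h$ be large. Put $E=h^{1-\eta}$ and $P=Eh/4$. Consider the pairs $(p,e)$ with $E/2<e\le E$, where $p\le P$ is a prime and $p\equiv1\pmod e$.

For each such pair, $F_{p,e}$ has order at most $h^3$ and at most $E+h/2\le h$ classes. Its order $pe$ determines the pair, because $p>e$.

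We have $E\le P^{1/2-\eta'}$ for some $\eta'>0$ depending on $\eta$. By the Bombieri–Vinogradov theorem, the number of pairs is therefore
$$\mathrm{li}(P)\sum_{E/2<e\le E}\frac1{\varphi(e)}+o\Bigl(\frac P{\log P}\Bigr)\gg\frac P{\log P}\gg_\eta h^{2-2\eta}.\qquad∎$$

**2.11 Corollary.** *Uniformly for $1\le k\le x$, the number of $n\le x$ with $f(n)\le k$ is $\min\{k^2,\sqrt{kx}\}\,x^{o(1)}$.*

*Proof.* The upper bound is contained in 2.9. For the lower bound put $h=\min\{k,\sqrt{x/k}\}$. Take the direct product of a group from 2.10 with a cyclic group of order at most $k/h$. It has at most $k$ classes, and its order is at most $h^2k\le x$.

The orders of the two factors can be chosen in $\gg_\eta h^{2-2\eta}\cdot k/h$ ways, and each product $n$ arises at most $\tau(n)=x^{o(1)}$ times. Since $hk=\min\{k^2,\sqrt{kx}\}$ and $\eta$ is arbitrary, the lower bound follows. ∎

**2.12 Corollary.** *The solvable groups with at most $k$ classes have $k^{2+o(1)}$ different orders.*

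*Proof.* By [8, Theorem B], there is an absolute constant $0<\beta\le1$ such that $k(H)\ge|H|^\beta$ for every solvable group $H$ with $\Phi(H)=1$. So a solvable group $G$ with at most $k$ classes has $|G:\Phi(G)|\le k^{1/\beta}$. Theorem 2.9 with $x=k^{1/\beta}$ gives the upper bound, and 2.10 gives the lower bound. ∎
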